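# Exact limits on the suppression of Hawking radiation by black hole state evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the evolution $S$ of the matter inside a black hole can change the Hawking radiation when the final state boundary condition is generic. The distribution of the smallest expectation value that any unitary $S$ can produce is obtained exactly, for every observable, every entanglement spectrum of the Hawking pairs and every number $D$ of matter states. It is given by a directed percolation problem and has a sharp, explicit threshold. For thermal radiation in many modes with partition function $Z$, and $\ln D$ below the radiation entropy, the smallest attainable flux is asymptotically the fraction $Z/(Z+D)$ of Hawking's value. Suppression therefore sets in when $\ln D$ reaches the min-entropy $\ln Z$, which for blackbody radiation is a quarter of the thermodynamic entropy. It requires exponentially many tuning parameters, so the generator of a coherent state cannot produce it.

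PACS numbers: 04.70.Dy, 03.67.-a, 02.10.Yn

&nbsp;

Hawking's calculation predicts radiation that does not depend on the quantum state of the matter inside a black hole, and this independence is the origin of the information paradox [1]. Horowitz and Maldacena proposed to remove it by imposing a final state at the singularity, which teleports the matter state into the outgoing radiation [2]. The interior evolution can then affect what is seen outside. One may ask whether it can even stop the emission, a question raised in connection with microscopic black holes at colliders [3,4].

Ahn studied two choices of the interior evolution operator $S$, for one mode and a two-mode squeezed final state [4]. He obtained a Planck spectrum for random $S$ and a suppressed spectrum when $S$ generates a coherent state. That calculation leaves out interactions between the matter and the infalling radiation, which change the effective final state [5]. Lloyd modeled them by a random final state [6]. Lloyd and Preskill then showed that evaporation is nearly unitary if the matter entropy is well below that of the Hawking pairs [7]. They took the pairs to be maximally entangled, and left open how this fits with thermal entanglement. More recently, random postselected maps were shown to nearly preserve inner products on states of subexponential complexity [8] and were applied to infalling observers [9]. These results do not determine what the best choice of $S$ can achieve.

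In this work we solve that optimization problem for a generic final state. We first obtain the exact distribution of the optimum over all unitaries $S$, without assuming maximal entanglement or taking a large-dimension limit. We then locate the threshold for suppression within a window whose order cannot be improved in general. Finally we apply the results to random evolution, optimal evolution and coherent states.

Let the collapsing matter be in a state $|\psi\rangle$ of a space $H_M$ of dimension $D$. The Hawking pairs and the semiclassical state of the radiation are

$$
|\Phi\rangle=\sum_n\sqrt{\lambda_n}\,|n\rangle_{in}|n\rangle_{out},\qquad \rho=\sum_n\lambda_n|n\rangle\langle n| . \tag{1}
$$

The probabilities $\lambda_n>0$ are arbitrary. For a Schwarzschild black hole of mass $M$ they are $e^{-\beta E_n}/Z$ with $\beta=8\pi M$. For the moment we keep only $d\ge D$ terms.

The final state is $\langle\Psi|U(S\otimes 1)$, where $U$ is a Haar random interaction on $H_M\otimes H_{in}$. For any $\langle\Psi|$, including the squeezed state of Ref. [4], the vector $\langle\Psi|U$ is uniformly distributed. Its components are therefore proportional to the entries of a $d\times D$ matrix $G$ of independent standard complex Gaussians. The final state projection gives

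$$
|\phi_S\rangle_{out}=\frac{\rho^{1/2}GS|\psi\rangle}{\|\rho^{1/2}GS|\psi\rangle\|}. \tag{2}
$$

The same formula covers the model of Ref. [4], with $U=1$, if $S$ acts on a $D$-dimensional subspace and is followed by a Haar random unitary on a $d$-dimensional matter space. The image of that subspace has the same distribution as the range of $G$. The set of outgoing states is then given by Eq. (2) with $\rho$ replaced by $\rho^2/\mathrm{Tr}\rho^2$, so that $\beta=16\pi M$.

Let $A$ be any observable of the radiation with $\mathrm{Tr}\rho A^2<\infty$, and let $\bar A=\mathrm{Tr}\rho A$ be its Hawking value. We define

$$
A_{\min}=\min_S\,\langle\phi_S|A|\phi_S\rangle ,\qquad B=\rho^{1/2}(A-a)\rho^{1/2}, \tag{3}
$$

where $a$ is a target value above the bottom of the spectrum of $A$. The minimum is taken after $U$ is fixed. The maximum is obtained by replacing $A$ with $-A$. Since $S|\psi\rangle$ runs over all unit vectors, $A_{\min}>a$ holds exactly when the matrix $Y=G^\dagger BG$ is positive definite.

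Write the positive eigenvalues of $B$ as $b_1,\dots,b_p$ and the negative ones as $-c_1,\dots,-c_q$, in any order. Here $q\ge1$. Take independent variables $\xi_{ij}\in\{0,1\}$ and set

$$
\Pr(\xi_{ij}=1)=\frac{b_i}{b_i+c_j},\qquad T=\min_{1\le j_1\le\dots\le j_p\le q}\ \sum_{i=1}^p\xi_{ij_i}. \tag{4}
$$

This $T$ is the passage time of an inhomogeneous Seppäläinen–Johansson percolation model [10]. Our main result is the identity

$$
\boxed{\ \Pr(A_{\min}>a)=\Pr(T\ge D)\ } \tag{5}
$$

The threshold of this distribution is

$$
\delta=\max_{0\le\mu<1/c_{\max}}F(\mu),\qquad F(\mu)=\mathrm{Tr}\,\frac{\mu B}{1+\mu B}, \tag{6}
$$

where $c_{\max}=\max_jc_j$. The function $F$ is concave, vanishes at $0$ and tends to $-\infty$ at $1/c_{\max}$. We will show that

$$
\Pr(A_{\min}\le a)\le\exp\!\left[-\left(\sqrt\delta-\sqrt{D-1}\right)^2\right]\qquad\text{for }D-1\le\delta, \tag{7}
$$

$$
\Pr(A_{\min}>a)\le C\exp\!\left[-\frac{D-\delta}{C(1+\sqrt\delta)}\right]\qquad\text{for }D\ge\delta. \tag{8}
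$$

The constant $C$ does not depend on $\rho$, $A$, $a$, $D$ or $d$. Thus, outside a window of order $1+\sqrt\delta$, the target is reached by some $S$ if $D>\delta$ and by none if $D<\delta$. This order cannot be reduced in general: for $q=1$ and all $b_i=c_1$, the variable $T$ is binomial with standard deviation $\sqrt p/2$, while $\delta\le p/2$.

The cutoff can be removed. For $d=\infty$ the operator $B$ is trace class, and $Y$ is the almost sure limit of the matrices obtained by truncating its eigenvalue lists. If $B$ has infinite rank, $\det Y$ is a nonzero polynomial in $D$ rows of $G$ when the other rows are fixed, so $\Pr(\det Y=0)=0$. The probabilities in Eq. (5) therefore converge, and their limit defines the law of $T$. The functions $F$ converge locally uniformly and their maximizers stay away from $1/c_{\max}$, so Eqs. (7) and (8) also pass to the limit.

Some related random matrix results are known. When $B$ has just two distinct eigenvalues, Kumar and Charan gave a determinant for $\Pr(Y>0)$ [11]. That case is equivalent to the Jacobi ensemble, for which a duality with homogeneous percolation appears in Ref. [12]. A correspondence between positive Wishart matrices and percolation is treated in Ref. [13]. For general spectra, Gaussian comparison gives one-sided dimension-free bounds in the real case [14], and free probability gives two-sided bounds with errors that depend on the dimension [15]. Equation (5) holds for an arbitrary indefinite $B$, as the thermal problem requires.

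We now derive Eq. (5). Both sides vanish for $D>p$. For $D\le p$ both are continuous in the $b_i$, so we may take the $b_i$ distinct. The matrix $Y$ is unitarily invariant, and its diagonal entries are independent. Each is a sum of independent unit exponential variables weighted by the eigenvalues of $B$. Their common density $f$ has $p+q-2\ge D-1$ continuous, exponentially decaying derivatives. Partial fractions of its Laplace transform give, for $y>0$,

$$
f(y)=\sum_i\frac{\gamma_i}{b_i}e^{-y/b_i},\qquad \gamma_i=\prod_{k\ne i}\frac{b_i}{b_i-b_k}\prod_j\frac{b_i}{b_i+c_j}. \tag{9}
$$

The derivative principle [16] states that a unitarily invariant $D\times D$ Hermitian matrix with diagonal density $f_{\rm diag}$ has eigenvalue density $\Delta(y)\Delta(-\partial)f_{\rm diag}(y)/\prod_{k=1}^Dk!$, where $\Delta$ is the Vandermonde determinant. We integrate this density over the positive orthant with Andréief's formula and use

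$$
\int_0^\infty\frac{y^j}{j!}(-\partial)^lf\,dy=\sum_i\gamma_ib_i^{\,j-l}\equiv\tau_{j-l}.
$$

The result is

$$
\Pr(Y>0)=P_D^{(0)},\qquad P_D^{(\sigma)}=\det[\tau_{j-l+\sigma}]_{j,l=0}^{D-1}. \tag{10}
$$

We also keep the shifted determinants with $\sigma=\pm1$, which will be needed below.

The Cauchy–Binet formula expands $P_D^{(\sigma)}$ over subsets $I\subset\{1,\dots,p\}$ of size $D$. The two Vandermonde factors multiply to $\prod_{i\ne k\in I}(b_i-b_k)/b_i$, which cancels the corresponding factors of $\prod_{i\in I}\gamma_i$. Put $x_i=1/b_i$ and $\Omega=\prod_{i,j}(1+x_ic_j)$, and let $J$ be the complement of $I$. Then

$$
P_D^{(\sigma)}=\frac{\prod_ib_i^\sigma}{\Omega}\sum_{|J|=p-D}\frac{\prod_{k\in J}\left[x_k^{D+\sigma}\prod_j(1+x_kc_j)\right]}{\prod_{k\in J,\,i\notin J}(x_k-x_i)}. \tag{11}
$$

By the dual Cauchy identity, $\prod_{k\in J,j}(1+x_kc_j)=\sum_\kappa s_\kappa(x_J)s_{\kappa'}(c)$. Here $s_\kappa$ is a Schur polynomial, $\kappa'$ is the conjugate partition, and $\kappa$ has length $\ell(\kappa)\le p-D$. For fixed $\kappa$, the sum over $J$ is the Laplace expansion of $\det[x_i^{e_k}]/\prod_{i<k}(x_i-x_k)$ with exponents

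$$
(e_k)=(\kappa_1+\sigma+p-1,\ \dots,\ \kappa_{p-D}+\sigma+D,\ D-1,\ \dots,\ 0).
$$

This ratio is $s_{\kappa+\sigma}(x)$, where $\sigma$ is added to each of the first $p-D$ parts. It is zero if a part becomes $-1$, since two exponents then coincide. Hence

$$
P_D^{(\sigma)}=\frac{\prod_ib_i^\sigma}{\Omega}\sum_{\ell(\kappa)\le p-D}s_{\kappa+\sigma}(x)\,s_{\kappa'}(c)\ \ge0 . \tag{12}
$$

A configuration of the matrix $(1-\xi_{ij})$ has probability $\Omega^{-1}\prod_{i,j}(x_ic_j)^{1-\xi_{ij}}$. The dual Robinson–Schensted–Knuth correspondence [17] assigns to it a shape $\kappa$ with probability $s_\kappa(x)s_{\kappa'}(c)/\Omega$. The length $\ell(\kappa)$ is the largest number of ones along a sequence with $i$ strictly and $j$ weakly increasing, and so equals $p-T$. Equation (12) with $\sigma=0$ now proves Eq. (5).

Writing $P_D=\Pr(T\ge D)$, the Desnanot–Jacobi determinant identity and Eq. (12) also give

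$$
P_{D+1}P_{D-1}=P_D^2-P_D^{(1)}P_D^{(-1)}\le P_D^2 . \tag{13}
$$

The sequence $P_D$ is therefore log-concave.

To pass from Eq. (5) to Eqs. (7) and (8) we use the stationary coupling method. It rests on Burke's property [18] and an identity of Rains [19], and was developed in Refs. [20]. We write out the version needed here.

Consider paths on the sites $(i,j)$ that step right or up. A horizontal step into $(i,j)$ costs $\xi_{ij}$ and vertical steps are free. Then $T$ is the least cost from $(0,1)$ to $(p,q)$. Now attach a boundary with parameters $\nu,\mu\in(0,1/c_{\max})$. Steps along $j=0$ cost $X_i\in\{0,1\}$ and steps along $i=0$ cost $-Q_j$, where these variables are independent and

$$
\Pr(X_i=1)=\frac{\nu b_i}{1+\nu b_i},\qquad \Pr(Q_j=k)=(1-\mu c_j)(\mu c_j)^k,\quad k\ge0 .
$$

Let $V(i,j)$ be the least cost from $(0,0)$, and put $T_{\nu,\mu}=V(p,q)$. Separating paths by their first step,

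$$
T_{\nu,\mu}=\min(R_\nu,L_\mu),\qquad L_\mu\le T . \tag{14}
$$

Here $R_\nu$ comes from paths that start horizontally and does not involve the $Q_j$. Likewise $L_\mu$ comes from paths that start vertically and does not involve the $X_i$. We couple the boundaries so that $L_\mu$ is nonincreasing in $\mu$.

In one lattice cell, let $X$ be the increase of $V$ along the bottom edge and $Q$ its decrease along the left edge. The corresponding quantities on the top and right edges are $X'=\min(\xi,X+Q)$ and $Q'=X+Q-X'$. Suppose that $\nu=\mu$ and that $X,Q$ are independent with the boundary laws. Given any positive value of $X+Q$, the probability of $X=1$ is $b_i/(b_i+c_j)$, which is the probability of $\xi=1$. The cell merely resamples $X$ from its conditional law, so $(X',Q')$ is distributed as $(X,Q)$. By induction over cells, the increments along any horizontal or vertical line are independent and have the boundary laws.

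For $\nu\ne\mu$, write $T_{\nu,\mu}=[V(p,q)-V(0,q)]-\sum_jQ_j$. The factor $(\mu/\nu)^{-\sum Q_j}$ changes the parameter of the $Q_j$ from $\mu$ to $\nu$, with normalization $\prod_j(1-\mu c_j)/(1-\nu c_j)$. The bracket then becomes a sum of independent variables distributed as the $X_i$. This gives

$$
\mathbb E\,(\mu/\nu)^{T_{\nu,\mu}}=\frac{\det(1+\mu B)}{\det(1+\nu B)}=\exp\int_\nu^\mu F(t)\frac{dt}{t}. \tag{15}
$$

Equation (7) is trivial if $\delta=0$. Otherwise let $\nu$ maximize $F$ and take $\mu=\theta\nu$ with $0<\theta\le1$. Concavity gives $F(t\nu)\ge t\delta$ for $0\le t\le1$, so Eqs. (14) and (15) imply

$$
\mathbb E\,\theta^T\le e^{-\delta(1-\theta)}. \tag{16}
$$

Hence $\Pr(T\le k)\le\exp[k(1/\theta-1)-\delta(1-\theta)]$. Taking $k=D-1$ and $\theta=\sqrt{k/\delta}$, or $\theta\to0$ if $k=0$, proves Eq. (7).

For Eq. (8) we first show that $T$ is not much larger than $\delta$ with a fixed positive probability. Let $K\ge1$ be a large numerical constant, to be chosen below. Suppose that $\delta>0$, and rescale $B$ so that $F$ is maximal at $\mu=1$. For each eigenvalue $z$ of $B$ put $w=z/(1+z)<1$. The condition $F'(1)=0$ reads $\sum w(1-w)=0$, and it gives

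$$
\delta=\sum w^2,\qquad \delta-F(1+\epsilon)=\epsilon^2\sum\frac{w^2(1-w)}{1+\epsilon w}. \tag{17}
$$

Define $h$ by $h^3=\sum w^2(1-w)$. Then $h\le1+\sqrt\delta$, and $w\ge-h$ for every $w$. We assume for now that $h\ge2K$.

Put $g(u)=[\delta-F(e^{u/h})]/h$ and $\epsilon=e^{u/h}-1$. For $0\le u\le\frac12$ we have $u\le h\epsilon\le1.3u$ and $0.35\le1+\epsilon w\le1.65$. For $-h\le u\le0$ we have $|u|/2\le h|\epsilon|\le|u|$ and $e^{-1}\le1+\epsilon w\le1+|u|$. Therefore

$$
\frac{u^2}{4(1+|u|)}\le g(u)\le5u^2,\qquad -h\le u\le\tfrac12 . \tag{18}
$$

By concavity of $F$, the function $g$ increases with $|u|$, and $g(2u)\ge(1+e^{u/h})g(u)\ge\frac32g(u)$ for $-h/2\le u\le\frac14$. In terms of $r_u=(R_{e^{u/h}}-\delta)/h$ and $l_v=(L_{e^{v/h}}-\delta)/h$, Eq. (15) becomes

$$
\mathbb E\,e^{(v-u)\min(r_u,l_v)}=\exp\left(-\int_u^vg\right). \tag{19}
$$

Let $s>0$. On the event $r_s\le l_{2s}$ we have $\min(r_s,l_{2s})\ge\min(r_s,l_0)$. Its indicator is thus at most $e^{s\min(r_s,l_{2s})/2}\,e^{-s\min(r_s,l_0)/2}$. By the Cauchy–Schwarz inequality and Eq. (19), its probability is at most $\exp[-\frac12(\int_s^{2s}g-\int_0^sg)]$. Similarly, $l_{-2s}\le r_{-2s}$ implies $\min(r_{-2s},l_{-s})=l_{-s}\ge\min(r_0,l_{-s})$, and the same argument applies. We take $s=\frac18$ in the first case and $s=K$ in the second. Using $g(2u)\ge\frac32g(u)$, we obtain

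$$
\Pr(r_{1/8}\le l_{1/4})\le e^{-\frac14\int_0^{1/8}g},\qquad \Pr(l_{-2K}\le r_{-2K})\le e^{-\frac14\int_{-K}^0g}. \tag{20}
$$

By Eq. (18), the first bound is at most $1-\eta$ for a numerical constant $\eta>0$, and the second tends to zero as $K\to\infty$, uniformly in $B$. Equation (19) also gives $\Pr[\min(r_{1/8},l_{1/4})>K]\le e^{-K/8}$. Fixing $\nu=e^{1/(4h)}$, we conclude that

$$
\Pr(L_\nu\le\delta+Kh)\ge\eta-e^{-K/8}. \tag{21}
$$

It remains to compare $T$ with $L_\nu$. Extend the lattice to the left by $m=\lceil K^3h^2\rceil$ steps, each with $b_i=1$. Let $T(k)$ be the least cost from $(-k,1)$ to $(p,q)$ without a boundary, so that $T(0)=T$. Attach a boundary with corner $(-m,0)$ and both parameters equal to $\nu$. By stationarity, the decreases of $V$ along $i=0$ can serve as the $Q_j$ that define $L_\nu$. Classifying paths by the point at which they leave the line $j=0$ gives

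$$
L_\nu=\min\Big\{L_\nu^{\rm ext}-\Sigma_m,\ \min_{0\le k<m}[T(k)-\Sigma_k]\Big\}. \tag{22}
$$

Here $L_\nu^{\rm ext}$ is the analogue of $L_\nu$ on the extended lattice. The boundary cost $\Sigma_k$ from $(-k,0)$ to $(0,0)$ is a sum of $k$ independent Bernoulli variables of mean $\vartheta(\frac14)$, where $\vartheta(u)=1/(1+e^{-u/h})$.

Apply Eq. (15) on the extended lattice, with horizontal parameter $e^{1/(2h)}$ and vertical parameter $\nu$. By Markov's inequality, except with probability $e^{-K/4}$,

$$
L_\nu^{\rm ext}\ge4\int_{1/4}^{1/2}[\delta-hg(u)+m\vartheta(u)]\,du-Kh\ \ge\ \delta+m\vartheta(\tfrac14)+\frac m{40h}-(K+2)h . \tag{23}
$$

The last step uses $g\le2$ and $\vartheta'\ge1/(5h)$ on this interval. By Kolmogorov's inequality, $|\Sigma_k-k\vartheta(\frac14)|\le K\sqrt m$ for all $k\le m$, except with probability $1/(4K^2)$. For large $K$, the first entry in Eq. (22) then exceeds $\delta+Kh$. If the event in Eq. (21) also occurs, some $k<m$ must satisfy

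$$
T(k)\le\delta+Kh+k\vartheta(\tfrac14)+K\sqrt m . \tag{24}
$$

Next rotate the extended lattice, without its boundary, by $180^\circ$. Then $T(k)$ is the least cost from $(0,1)$ to $(p+k,q)$. Attach a new boundary with both parameters equal to $e^{-2K/h}$, and call its cost function $V'$. Apart from the second exceptional probability in Eq. (20), an optimal path for $V'(p,q)$ starts horizontally. It must then meet an optimal path for $T(k)$ at a site off the boundary. Exchanging the two paths after that site gives

$$
T(k)-T\ge V'(p+k,q)-V'(p,q),\qquad 0\le k\le m . \tag{25}
$$

The right side is a sum of $k$ independent Bernoulli variables of mean $\vartheta(-2K)$. It is at least $k\vartheta(-2K)-K\sqrt m$ for all $k\le m$, except with probability $1/(4K^2)$.

We now fix $K$ so large that these exceptional probabilities and $e^{-K/8}$ add up to at most $\eta/2$. Since $\vartheta'\le1/(4h)$, Eqs. (24) and (25) show that, with probability at least $\eta/2$,

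$$
T\le\delta+Kh+\frac{m(2K+\frac14)}{4h}+2K\sqrt m\ \le\ \delta+C_1(1+\sqrt\delta), \tag{26}
$$

where $C_1$ is a numerical constant.

To remove the assumptions $\delta>0$ and $h\ge2K$, let $n=\lceil64K^3\rceil$. Choose $\mu_0$ with $\mu_0F'(\mu_0)=-n/4$, which is possible because $\mu F'(\mu)$ runs continuously from $0$ to $-\infty$. Append to $B$ a further $n$ eigenvalues equal to $1/\mu_0$. The new $F$ is maximal at $\mu_0$, and the new eigenvalues have $w=\frac12$, so $\delta>0$ and $h^3\ge n/8\ge(2K)^3$. This operation cannot decrease $T$, and it raises $\delta$ by at most $n$. The final bound in Eq. (26) therefore holds for every $B$, with a larger $C_1$.

By Eqs. (7) and (26), there are integers $0\le k_0<k_1$, both within a numerical multiple of $1+\sqrt\delta$ of $\delta$, such that $P_{k_0}\ge1-\eta/4$ and $P_{k_1}\le1-\eta/2$. Log-concavity gives

$$
P_D\le\left(\frac{1-\eta/2}{1-\eta/4}\right)^{(D-k_1)/(k_1-k_0)},\qquad D\ge k_1 .
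$$

Enlarging $C$ to cover $\delta\le D<k_1$ completes the proof of Eq. (8).

We turn to the physical consequences, beginning with the single mode of Ref. [4]. Take the particle number $A=N$ and $0<a<1$. Up to a common factor, $B$ has one negative eigenvalue $-a$ and positive eigenvalues $(n-a)e^{-\beta\omega n}$ for $n\ge1$. Thus $T$ is a sum of independent Bernoulli variables. A purely random evolution corresponds to $D=1$, and Eq. (5) gives

$$
\Pr(\langle N\rangle\le a)=\prod_{n=1}^\infty\frac{a}{a+(n-a)e^{-\beta\omega n}} . \tag{27}
$$

For $\beta\omega\to\infty$, the probability that $\langle N\rangle$ is at most $u$ times the Planck value tends to $u/(1+u)$. A random unitary on one mode therefore does not give the Planck value. The approximation $|\langle n|S|\psi\rangle|^2\approx\text{const}$ in Ref. [4] neglects fluctuations of order one.

Thermality returns when there are many modes. Let $1/Z$ be the largest eigenvalue of $\rho$, which for thermal radiation is the vacuum probability. Suppose that $\|A\|\le1$ and $a=\bar A-\epsilon>-1$ with $\epsilon>0$. Then $\|B\|\le2/Z$ and $\mathrm{Tr}B^2\le4/Z$. At $\mu=\epsilon Z/16$ we find

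$$
\delta\ge\mu\epsilon-2\mu^2\,\mathrm{Tr}B^2\ge\epsilon^2Z/32 . \tag{28}
$$

Apply Eq. (7) to both $A$ and $-A$. If $D\ll\epsilon^2Z$, then with probability exponentially close to one in $\epsilon^2Z$, no choice of $S$ moves the expectation value of $A$ by more than $\epsilon$ from Hawking's.

We can also find the best possible suppression. Let $A\ge0$ be diagonal in the basis $|n\rangle$ and vanish on the vacuum, with $\mathrm{Tr}\rho A^2/\bar A^2$ bounded. Examples are the radiated energy and the particle number in a fixed frequency band. Consider a limit in which $Z\to\infty$ and $(Z+D)\lambda_n\to0$ in probability, when $n$ is drawn from $\rho$. For an extensive thermal gas, $-\ln\lambda_n$ has mean $S_{rad}$ and fluctuations $O(\sqrt{S_{rad}})$, and $\ln Z$ is a fixed fraction of $S_{rad}$. The condition then holds whenever $\ln D/S_{rad}$ stays below a constant less than one. In this limit we have, in probability,

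$$
\boxed{\ \frac{A_{\min}}{\bar A}=\frac{Z}{Z+D}\,[1+o(1)]\ } \tag{29}
$$

To see this, set $\bar A=1$ and $a=\chi Z/(Z+D)$ with fixed $\chi>0$. The eigenvalues of $B$ are $z_n=\lambda_n(A_n-a)$, and the vacuum gives $c_{\max}=a/Z$. We have

$$
F(\mu)=\mu\left[1-a-\sum_n\frac{\mu z_n^2}{1+\mu z_n}\right].
$$

Dropping the sum shows that $\delta\le Z(1-a)_+/a$, where $(\cdot)_+$ is the positive part. At $\mu=(1-\epsilon)Z/a$, with fixed $0<\epsilon<1$, the sum is at most

$$
\frac1\epsilon\sum_n\lambda_n|A_n-a|\,\min\left\{1,\ \frac{(Z+D)\lambda_n|A_n-a|}{\chi}\right\}.
$$

The last factor is bounded and tends to zero in probability, so this expression tends to zero by the Cauchy–Schwarz inequality. Letting $\epsilon\to0$ afterwards gives

$$
\left(\frac{Z+D}\chi-Z\right)_+-o(Z+D)\ \le\ \delta\ \le\ \left(\frac{Z+D}\chi-Z\right)_+ . \tag{30}
$$

For $\chi<1$ it follows that $\sqrt\delta-\sqrt D\to\infty$, and Eq. (7) gives $A_{\min}>a$ with probability tending to one. For $\chi>1$ we have $\delta\le D/\chi$, and Eq. (8) gives $A_{\min}\le a$ if $D\to\infty$. If instead $D$ stays bounded, $Y_{11}$ has mean $1-a\to1-\chi<0$ and variance $\sum z_n^2=O(1/Z)$, which gives the same conclusion. Every sequence has a subsequence of one of these two kinds, so Eq. (29) follows.

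Now we consider coherent states, using a covering argument of the kind employed in Ref. [8]. Let $S(\alpha)$ be a family of evolutions specified independently of $U$, with $k$ real parameters rescaled to $\alpha\in[0,1]^k$. The value of $\alpha$ may be tuned to $U$. Suppose that $S(\alpha)|\psi\rangle$ has Lipschitz constant $\Lambda\ge1$ with respect to the maximum norm on $\alpha$.

For a fixed unit vector $v$, we have $\mathbb E\,e^{-\mu v^\dagger Yv}=1/\det(1+\mu B)\le e^{-F(\mu)}$. Hence $\Pr(v^\dagger Yv\le c_{\max})\le e^{1-\delta}$. Markov's inequality gives $\|Y\|\le D\,\mathrm{Tr}|B|/\epsilon$ except with probability $\epsilon$. Given this bound, $v^\dagger Yv$ changes by at most $c_{\max}$ when $\alpha$ moves a distance $\epsilon c_{\max}/(2\Lambda D\,\mathrm{Tr}|B|)$. A union bound over a grid yields

$$
\Pr\left(\min_\alpha\langle A\rangle_{S(\alpha)}\le a\right)\le\epsilon+e^{1-\delta}\left(1+\frac{\Lambda D\,\mathrm{Tr}|B|}{\epsilon\,c_{\max}}\right)^k . \tag{31}
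$$

Take $A$ as in Eq. (29) and $a=\chi\bar A$ with fixed $0<\chi<1$. Then $\mathrm{Tr}|B|/c_{\max}\le2Z/\chi$, and the calculation leading to Eq. (30) gives $\delta=[1/\chi-1+o(1)]Z$. The family therefore cannot reduce the flux by any fixed fraction when $k\ln(\Lambda DZ)=o(Z)$. The generator of a coherent state has two real parameters per mode, whereas $Z$ is exponential in the entropy. If the number of modes and $\ln\Lambda$ grow polynomially with the entropy, the suppression found in Ref. [4] does not survive a generic interaction $U$.

We can estimate the scales in the blackbody approximation, adding the contributions of successive temperatures during the evaporation. For blackbody radiation $\beta\langle E\rangle=3\ln Z$ and $S_{rad}=4\ln Z$. Together with $S_{rad}=\frac43S_{BH}$ [21], this places the threshold at

$$
\ln D=\ln Z=\tfrac14S_{rad}=\tfrac13S_{BH}. \tag{32}
$$

Replacing $\rho$ by a maximally mixed state of the same entropy would miss this transition, since Eq. (28) would then exclude any effect until $\ln D\approx S_{rad}$. Rapidly collapsing matter has $\ln D=O(M^{3/2})$ [7], far below the threshold for a large black hole. No evolution within that space of states changes the flux at leading order. If all $D=e^{S_{BH}}$ states are accessible, the best $S$ reduces the flux by a factor $e^{-2S_{BH}/3}$, to leading order in the exponent.

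These estimates use a prescribed semiclassical geometry. A strongly suppressed flux would be inconsistent with the assumed mass loss, so we do not convert Eq. (29) into a lifetime. That would require a pair state that includes back-reaction, to which Eqs. (5)–(8) would apply without change. Within the generic final state model, the interior evolution can suppress many-mode thermal radiation precisely when the number of accessible matter states is at least comparable to the inverse vacuum probability, and only through exponentially many finely tuned parameters.

&nbsp;

[1] S. W. Hawking, Commun. Math. Phys. **43**, 199 (1975); Phys. Rev. D **14**, 2460 (1976).

[2] G. T. Horowitz and J. Maldacena, JHEP **02**, 008 (2004).

[3] S. Dimopoulos and G. Landsberg, Phys. Rev. Lett. **87**, 161602 (2001); S. B. Giddings and S. Thomas, Phys. Rev. D **65**, 056010 (2002).

[4] D. Ahn, *Black hole state evolution and Hawking radiation*, arXiv:1006.2198.

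[5] D. Gottesman and J. Preskill, JHEP **03**, 026 (2004).

[6] S. Lloyd, Phys. Rev. Lett. **96**, 061302 (2006).

[7] S. Lloyd and J. Preskill, JHEP **08**, 126 (2014).

[8] C. Akers, N. Engelhardt, D. Harlow, G. Penington and S. Vardhan, JHEP **06**, 155 (2024).

[9] A. Almheiri, arXiv:2505.23664.

[10] T. Seppäläinen, Ann. Probab. **26**, 1232 (1998); K. Johansson, Ann. Math. **153**, 259 (2001).

[11] S. Kumar and S. Sai Charan, arXiv:2011.07362.

[12] S.-S. Byun, C. Charlier, P. Moreillon and N. Simm, arXiv:2510.17470. For a $q$-deformation see S.-S. Byun, Y.-G. Jung and N. Simm, arXiv:2610.38646.

[13] A. Borodin and S. Péché, arXiv:0712.1086.

[14] Q. Han, arXiv:2207.13594.

[15] A. S. Bandeira, G. Cipolloni, D. Schröder and R. van Handel, arXiv:2406.11453.

[16] M. Kieburg and J. Zhang, arXiv:2007.15259, Proposition 1, and, for arbitrary invariant measures, arXiv:2110.14877, Theorem 1. The principle goes back to J. Faraut and to M. Christandl, B. Doran, S. Kousidis and M. Walter.

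[17] D. E. Knuth, Pacific J. Math. **34**, 709 (1970). For its use in this percolation model see J. Gravner, C. A. Tracy and H. Widom, J. Stat. Phys. **102**, 1085 (2001).

[18] J. Hsu and P. J. Burke, IEEE Trans. Commun. **24**, 358 (1976).

[19] E. M. Rains, arXiv:math/0004082.

[20] E. Emrah, C. Janjigian and T. Seppäläinen, arXiv:2004.04285 and arXiv:2105.09402; E. Emrah, N. Georgiou and J. Ortmann, arXiv:2204.06613.

[21] W. H. Zurek, Phys. Rev. Lett. **49**, 1683 (1982).
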